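\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{splitting}[equation]{Splitting Lemma}
\newtheorem{overlap}[equation]{Overlap Lemma}
\newtheorem{counting}[equation]{Counting Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\Run}{\mathsf{Run}}
\newcommand{\src}{\mathsf{src}}

\title[Walsh-Fourier Series along a Given Lacunary Sequence]
{On the Convergence of Walsh-Fourier Series along a Given Lacunary Sequence}
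\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42C10. Secondary: 42A20, 60G42, 05D99}

\begin{document}

\begin{abstract}
We show that the Walsh-Fourier sums of every $f\in L\log\log L$ converge a.e.\ along a lacunary sequence if and only if the binary digit changes of its terms are nested to a bounded depth. This decides the Walsh form of Konyagin's conjecture for each individual sequence. More generally, lacunary sequences fall into four classes. The optimal integrability conditions for them are $L^1$; $L\log\log L$; $L\log\log L$ times a factor between $\alpha(L)$ and a power of $\alpha(L)$; and $L\log\log L\,\log\log\log\log L$. Here $\alpha$ is the inverse Ackermann function, and for some sequences the factor is exactly $\alpha(L)$. The proofs use a structure theorem for digit changes, Zygmund's inequality, stopping times, and adaptively built Riesz products.
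\end{abstract}

\maketitle

\section{Introduction}

Let $r_0,r_1,\dots$ be the Rademacher functions on $[0,1)$. For an integer with binary expansion $n=\sum_k\varepsilon_k(n)2^k$, the Walsh function and the partial sum of order $n$ are
\[
W_n:=\prod_k r_k^{\varepsilon_k(n)},\qquad S_nf:=\sum_{j<n}\widehat f(j)W_j .
\]
(Including the term $j=n$ would affect none of our results.) Throughout, $\Lambda=\{n_j\}$ is a \emph{lacunary} sequence of positive integers, meaning that $\inf_j n_{j+1}/n_j>1$. We call its terms \emph{indices}, and put $S^*f:=\sup_{n\in\Lambda}|S_nf|$. Our question is how much integrability of $f$ forces $S_{n_j}f\to f$ a.e. We abbreviate
\[
\ell_2(t):=\log\log(e^e+t),\qquad \ell_4(t):=\ell_2(\ell_2(t)).
\]

Konyagin \cite{K05} proved that trigonometric sums can diverge along any sequence in any Orlicz class of order $o(t\ell_2(t))$. He conjectured \cite{K06} that this is sharp for lacunary sequences. The Walsh form of the conjecture reads as follows.

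\begin{conjecture}\label{j.K}
If $\int|f|\,\ell_2(|f|)\,dx<\infty$, then $S_{n_j}f\to f$ a.e.
\end{conjecture}

Do and Lacey \cite{DL} proved convergence with an extra triple logarithm, and Lie \cite{L12} did so for trigonometric sums. The strong-type estimate of \cite{DL} was later replaced by the sharp bound $S^*\colon L\log L\to L^1$, see \cite{L19}. The best Orlicz condition for convergence is due to Di Plinio \cite[Theorem~1.1]{DP}.

\begin{theorem}\label{t.DP}
If $\int|f|\,\ell_2(|f|)\,\ell_4(|f|)\,dx<\infty$, then $S_{n_j}f\to f$ a.e.
\end{theorem}

For trigonometric sums, Lie \cite{L17} showed that the quadruple logarithm is needed, whatever the lacunary sequence. For Walsh sums the answer depends on the sequence, as the martingale $S_{2^j}f$ shows. Weisz, Xie and Yang \cite{WXY} recently characterized the sequences for which $f\in L^1$ is enough. Goginava and Oniani \cite{GO} found lacunary sequences with divergence in every class of order $o(t\ell_2(t))$, and raised the problem of finding the optimal class for an individual lacunary sequence. We treat that problem by means of two invariants.

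Positions of binary digits are called \emph{levels}, and intervals of levels consist of integers. Put $|n|:=\lfloor\log_2n\rfloor$ and $\Lambda_k:=\{n\in\Lambda:|n|\ge k\}$. A \emph{change} of $n$ is a level $0\le c\le|n|$ with $\varepsilon_c(n)\ne\varepsilon_{c-1}(n)$, where $\varepsilon_{-1}=0$. An \emph{arc} of $n$ is an interval $(c,c']$ such that $c<c'$ are changes of $n$. It is a \emph{gap} if these changes are consecutive.

\begin{definition}\label{d.depth}
Let $q\ge2$ and $k\ge0$. Every nonempty interval has \emph{$(q,k)$-rank} at least $0$. An interval $I$ has $(q,k)$-rank at least $i+1$ if there are $q$ different indices in $\Lambda_k$, each having $q$ disjoint arcs that lie in $I$ and have $(q,k)$-rank at least $i$. The \emph{depth} of $\Lambda$ is
\[
d(\Lambda):=\inf_{q\ge2}\ \sup_{k\ge1}\ \bigl[(q,k)\text{-rank of }(0,k]\bigr].
\]
The \emph{interlacing number} $s(\Lambda)$ is the supremum of the integers $s$ with this property: for every $q$ there are a level $k$, $q$ indices in $\Lambda_k$, and $s$ disjoint intervals in $[0,k]$, such that each of the intervals contains a change of each of the indices.
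\end{definition}

Our first result decides Conjecture~\ref{j.K} for every lacunary sequence.

\begin{theorem}\label{t.K}
We have $S_{n_j}f\to f$ a.e.\ for all $f\in L\log\log L$ if and only if $d(\Lambda)<\infty$. In that case
\begin{equation}\label{e.weak1}
|\{S^*f>\lambda\}|\lesssim\int\frac{|f|}\lambda\,\ell_2\Bigl(\frac{|f|}\lambda\Bigr)dx,\qquad\lambda>0 .
\end{equation}
\end{theorem}

To describe the other sequences, define the Ackermann functions and their inverse by
\[
A_0(p):=p+1,\qquad A_{h+1}(p):=A_h^{(p)}(p),\qquad
\alpha(t):=\min\{h\ge1:A_h(h)\ge t\},
\]
where $A_h^{(p)}$ is the $p$-fold iterate. The function $\alpha$ tends to infinity more slowly than any iterate of the logarithm. Call $\Phi$ \emph{sufficient} for $\Lambda$ if $\int\Phi(|f|)<\infty$ implies $S_{n_j}f\to f$ a.e. Call it \emph{necessary} if for every Orlicz function $\phi$ with $\phi=o(\Phi)$ at infinity there is an $f$ with $\int\phi(|f|)<\infty$ and $S^*f=\infty$ on a set of positive measure.

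\begin{theorem}\label{t.main}
Write $d=d(\Lambda)$ and $s=s(\Lambda)$. Exactly one of the following holds.
\begin{enumerate}
\item $d=0$, and $\Phi(t)=t$ is sufficient.
\item $0<d<\infty$, and $t\ell_2(t)$ is necessary and sufficient.
\item $d=\infty$ and $s<\infty$. Then $t\ell_2(t)\alpha(t)$ is necessary, $t\ell_2(t)\alpha(t)^{s-1}$ is sufficient, and
\begin{equation}\label{e.weak2}
|\{S^*f>\lambda\}|\lesssim\int\frac{|f|}\lambda\,\ell_2\Bigl(\frac{|f|}\lambda\Bigr)\,\alpha\Bigl(\frac{|f|}\lambda\Bigr)^{s-1}dx,\qquad\lambda>0 .
\end{equation}
\item $s=\infty$, and $t\ell_2(t)\ell_4(t)$ is necessary and sufficient.
\end{enumerate}
All four cases occur. The third occurs with $s=2$, and then $t\ell_2(t)\alpha(t)$ is both necessary and sufficient.
\end{theorem}

Thus, for a given sequence, either the quadruple logarithm in Theorem~\ref{t.DP} cannot be replaced by anything of smaller order, or it can be replaced by a power of $\alpha$. We do not determine the exact power in case (3) when $s\ge3$.

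Two assertions are quoted rather than proved here. Sufficiency in (4) is Theorem~\ref{t.DP}. Case (1) follows from \cite[Theorem~3.2]{WXY}, by which $L^1$ suffices if and only if, for some $K$, the number of distinct positive quotients $\lfloor n/2^k\rfloor$, over the $n\in\Lambda$ whose remainder modulo $2^k$ has binary variation above $K$, is bounded in $k$. For a lacunary sequence this says exactly that $d=0$.

The main new ingredient is a structure theorem for sequences of finite depth, proved in \S\ref{s.prune}. In \S\ref{s.mart} we cut $f$ into layers as in \cite{DP}. Following \cite{DL}, we apply Zygmund's inequality \cite{Z} on Calder\'on-Zygmund intervals, and following \cite{DP}, we combine it with an exponential estimate. The quadruple logarithm in \cite{DP} is the price of adding the layers in $L^{1,\infty}$. In \S\ref{s.weak} the combinatorics of the changes lets us add them pointwise instead. The counterexamples of \S\ref{s.div} are Riesz products, as in \cite{GO,WXY}. The idea of making many layers act together is that of Lie's multi-tower construction \cite{L17}. Examples and further comments are in \S\ref{s.final}.

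An \emph{Orlicz function} is a convex, nondecreasing, unbounded $\phi\colon[0,\infty)\to[0,\infty)$ with $\phi(0)=0$, and $\phi(L)$ is the corresponding Banach space with the Luxemburg norm. Implied constants may depend on $\Lambda$. We use that $A_h(p)$ is monotone in both variables and that $A_h(A_h(p))\le A_{h+1}(p)$ for $p\ge2$. Since $A_2(p)=p2^p$, it follows that $\alpha(2^t)\le\alpha(t)+1$.

\section{Arcs and the Pruning of Gaps}\label{s.prune}

In this section $\Lambda$ is a finite set such that, for every $k$, the interval $(0,k]$ has $(q,k)$-rank at most $d$. Constants depend only on $q$ and $d$. Arcs and gaps are always labelled by their index.

\begin{proposition}\label{p.prune}
There is a constant $K$ such that one can discard at most $K$ gaps of each index, with the following result. For all $\sigma\le k$, at most $K$ indices in $\Lambda_k$ have a retained gap $(c,c']$ with $c<\sigma\le c'\le k$.
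\end{proposition}

The point is that the discarded gaps depend on neither $\sigma$ nor $k$.

Fix a set $\cP$ of levels. Define $\rho_k(I)$ like the $(q,k)$-rank, except that only intervals meeting $\cP$ are given rank at least $0$; the others have $\rho_k=-1$. Then $\rho_k(I)$ increases with $I$, decreases with $k$, and is at most $d$ if $I\subset(0,k]$. An arc $R$ of $n$ is \emph{$(i,k)$-rich} if it contains $3q$ disjoint arcs of $n$ with $\rho_k\ge i$. It is \emph{$(i,k)$-flat} if in addition $\rho_k(R)\le i$. Put $K_0:=(3q)^{d+1}$.

\begin{splitting}\label{l.split}
To each arc $H$ of an index $n$ one can assign a set $D(H)$ of fewer than $K_0$ gaps of $n$ with this property. If $H\subset(0,k]$, and $\sigma\in H\cap\cP$ lies in no gap of $D(H)$, then $\sigma$ lies in an $(i,k)$-flat arc $R\subset H$ of $n$, for some $0\le i\le d$.
\end{splitting}

\begin{proof}
We work in stages $i=d,d-1,\dots,0$, starting from the single arc $H$. Let $R$ be an arc at stage $i$. If it is $(i,k)$-rich for all $k$, we do nothing more with it. Otherwise let $k^*$ be the least $k$ for which it is not. Take the shortest initial subarc of $R$ with $\rho_{k^*}\ge i$, put its last gap into $D(H)$, and repeat from its right end for as long as possible. This removes fewer than $3q$ gaps. It leaves at most $3q$ arcs, all with $\rho_{k^*}<i$, and these pass to the next stage. Altogether at most $(3q)^{d+1}-1$ gaps are removed.

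Given $\sigma$ and $k$, follow the arcs containing $\sigma$. We have $\rho_k(H)\le d$. Suppose that the arc at stage $i$ has $\rho_k\le i$ and is not $(i,k)$-rich. Then $k\ge k^*$, so the next arc containing $\sigma$ has $\rho_k\le i-1$. This is impossible for $i=0$, because $\sigma\in\cP$. Hence we meet a flat arc.
\end{proof}

\begin{overlap}\label{l.overlap}
Let $\cP$ be the set of all levels. For any $\sigma$ and $k$, at most $2q(d+1)$ indices in $\Lambda_k$ have an arc $H\subset(0,k]$ such that $\sigma$ lies in $H$ but in no gap of $D(H)$.
\end{overlap}

\begin{proof}
Each such index has an $(i,k)$-flat arc $R\ni\sigma$. On one of the two sides of $\sigma$, the arc $R$ contains $q$ disjoint arcs of that index with $\rho_k\ge i$. Suppose that $q$ indices have the same $i$ and the same side. The arc $R$ that reaches farthest on this side contains all of these arcs, so $\rho_k(R)\ge i+1$. This contradicts flatness.
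\end{proof}

The next Lemma is akin to the linear bounds of Klazar and Valtr \cite{KV} for generalized Davenport-Schinzel sequences.

\begin{counting}\label{l.count}
Let $\cP$ be finite and $\Gamma\subset\Lambda$. For $n\in\Gamma$, let $\mathcal A_n$ be a family of disjoint arcs of $n$, each meeting $\cP$. Then $\sum_{n\in\Gamma}\#\mathcal A_n\lesssim\#\cP+\#\Gamma$.
\end{counting}

\begin{proof}
Divide $\mathcal A_n$ into batches of $K_0$ consecutive arcs, leaving out fewer than $K_0$. The convex hull of a batch contains at least $K_0$ gaps that meet $\cP$. By the Splitting Lemma it contains an $(i,|n|)$-flat arc of $n$ for some $i$. Choose one such arc $R$ for each batch. It suffices to show that, for a fixed $i$, at most $3q\,\#\cP$ arcs were chosen.

Each of these $R$ contains three disjoint subarcs, which we call its \emph{thirds}, each containing $q$ disjoint arcs of $n$ with $\rho_{|n|}\ge i$. Say that an index $n'>n$ \emph{obstructs} $R$ if a third belonging to $n'$ lies in $R$. Since $\rho_{|n|}\ge\rho_{|n'|}$ and $\rho_{|n|}(R)\le i$, fewer than $q$ indices obstruct $R$. Mark each index independently with probability $1/q$. Keep $R$ if its own index is marked and no index obstructing it is marked. This has probability at least $q^{-1}(1-1/q)^{q-1}\ge1/(3q)$, so some marking keeps at least this proportion of the arcs.

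Go through the kept arcs in decreasing order of their indices, maintaining a disjoint family of thirds. When $R$ is reached, no member of the family lies in $R$. For members with a larger index this holds because $R$ was kept, and for members with the same index it holds because the hulls of the batches are disjoint. So at most two members meet $R$, and we replace them by the three thirds of $R$. The family grows at each step, and all its members meet $\cP$. Hence at most $\#\cP$ arcs were kept.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.prune}]
To a gap $\gamma=(c,c']$ of $n$ attach the rectangle
\[
Q(\gamma):=\{(\sigma,k):c<\sigma\le c'\le k\le|n|\}.
\]
We must make the rectangles of the retained gaps have bounded overlap. Let $\pi$ be a probability measure on pairs $(\sigma,k)$. Take any weights $0\le w(\gamma)\le\pi(Q(\gamma))$, and let $y_n$ be the largest weight of a gap of $n$ (zero if $n$ has no gaps). We claim that
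\begin{equation}\label{e.dual}
\sum_\gamma w(\gamma)\le C_0\Bigl(1+\sum_ny_n\Bigr)
\end{equation}
for an integer $C_0=C_0(q,d)$.

A gap has class $\nu\in\mathbb Z$ if $2^\nu<w(\gamma)\le2^{\nu+1}$. Let $\Gamma_\nu$ be the set of indices with a gap of class $\nu$, so that $\sum_\nu2^\nu\#\Gamma_\nu\le2\sum_ny_n$. For each $n$ and $\nu$, divide the gaps of $n$ of class $\nu$, from left to right, into batches of $4K_0$, leaving out fewer than $4K_0$. The gaps left out have total weight $\lesssim\sum_ny_n$. For a gap $\gamma$ in a batch with convex hull $H$, let $Q'(\gamma)$ be the part of $Q(\gamma)$ where $k\ge\max H$, and let $Q''(\gamma)$ be the rest. Take $D(H)$ as in the Overlap Lemma. There are three kinds of gaps in the batches.

The gaps with $\gamma\in D(H)$ carry at most half the weight of their batch. They are absorbed by the left side of \eqref{e.dual}.

The gaps with $\gamma\notin D(H)$ and $\pi(Q'(\gamma))\ge w(\gamma)/2$ have total weight at most $4q(d+1)$. Indeed, different gaps containing $\sigma$ have different indices, so the Overlap Lemma bounds the overlap of these sets $Q'(\gamma)$.

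The remaining gaps have $\pi(Q''(\gamma))\ge w(\gamma)/2$. Go through them in decreasing order of weight, and select $\gamma$ if $Q''(\gamma)$ is disjoint from the sets $Q''$ of the gaps selected before. The selected gaps have total weight at most $2$. So if $\cP_\nu$ is the set of right ends of selected gaps of class at least $\nu$, then $\sum_\nu2^\nu\#\cP_\nu\le4$. Let $\gamma$ be of the third kind and of class $\nu$. There are a selected gap $\gamma^*$ of class at least $\nu$ and a point $(\sigma,k)\in Q''(\gamma)\cap Q''(\gamma^*)$. Then $\sigma\in H$ and $\sigma\le\max\gamma^*\le k<\max H$, so $H$ meets $\cP_\nu$. By the Counting Lemma, the number of batches of class $\nu$ that contain a gap of the third kind is $\lesssim\#\cP_\nu+\#\Gamma_\nu$. Multiplying by $2^\nu$ and summing completes the proof of \eqref{e.dual}.

Now let $y_n$ be the $C_0$-th largest of the numbers $\pi(Q(\gamma))$ over the gaps of $n$, or zero if there are fewer gaps. Apply \eqref{e.dual} with $w(\gamma)=\min\{\pi(Q(\gamma)),y_n\}$. It shows that, after discarding the $C_0$ heaviest gaps of each index, the sum of $\pi(Q(\gamma))$ over the retained gaps is at most $C_0$.

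This holds for every $\pi$. By the minimax theorem for finite games, there is a random choice of at most $C_0$ discarded gaps per index for which the expected overlap of the retained rectangles is at most $C_0$ at every point. Finally, discard the gaps that this random choice discards with probability at least $1/2$. The Proposition follows with $K=2C_0$.
\end{proof}

\section{Two Martingale Estimates}\label{s.mart}

Write $\PP$ for Lebesgue measure, $\F_k$ for the $\sigma$-algebra generated by $r_0,\dots,r_{k-1}$, and $\E_k$ for the conditional expectation. We rely on Paley's formula \cite{SWS},
\begin{equation}\label{e.paley}
W_nS_nf=\sum_k\varepsilon_k(n)\,(\E_{k+1}-\E_k)(W_nf).
\end{equation}

In this section $\Lambda$ is finite, its indices have different values of $|n|$, and $f\ge0$. Put $f_0:=f\mathbf 1_{\{f\le e^e\}}$. For $m\ge1$ let $f_m$ be the restriction of $f$ to $\{\exp\exp2^{m-1}<f\le\exp\exp2^m\}$. Given numbers $\psi(m)\ge1$, set
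\[
F:=\sum_{m\ge1}\psi(m)2^mf_m,\qquad\tau:=\inf\{k:\E_kF>1\},
\]
and assume that $\|F\|_1\le1$. Then $\PP(\tau<\infty)\le\|F\|_1$. For $m\ge1$ and $n\in\Lambda$ define the martingales
\[
\mu_k(m):=2^m\E_{k\wedge\tau}f_m,\qquad
a^{n,m}_k:=2^m\E_{k\wedge\tau\wedge|n|}(W_nf_m).
\]
A nonnegative dyadic martingale at most doubles in one step, so
\begin{equation}\label{e.mass}
\sum_m\psi(m)\mu_k(m)\le2,\qquad|a_k^{n,m}|\le\mu_{k\wedge|n|}(m)\le2 .
\end{equation}
Since $W_nr_{|n|}$ is $\F_{|n|}$-measurable, we also have
\begin{equation}\label{e.top}
|a^{n,m}_\infty|=|\mu_{|n|+1}(m)-\mu_{|n|}(m)|\qquad\text{on }\{|n|<\tau\}.
\end{equation}
Put
\[
T^{n,m}(u,v):=\sum_{u\le k<v}\varepsilon_k(n)\bigl(a^{n,m}_{k+1}-a^{n,m}_k\bigr).
\]
Over a gap $(c,c']$ of $n$ this sum vanishes or telescopes, so $|T^{n,m}(c,c')|\le4$. Let $c_-$ and $c_+$ be the first and last changes of $n$. The terms of \eqref{e.paley} with $k<c_-$ vanish, and those with $k\ge c_+$ telescope. Hence
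\begin{equation}\label{e.ST}
|S_nf_m|\le2^{-m}\bigl(|T^{n,m}(c_-,c_+)|+2\bigr)\qquad\text{on }\{\tau=\infty\}.
\end{equation}

We need a standard estimate of John-Nirenberg type. In it we drop the superscripts.

\begin{lemma}\label{l.JN}
Let $\zeta\le\zeta'$ be stopping times, let $b>0$ be $\F_\zeta$-measurable, and suppose that $|a_k|\le b$ for $\zeta\le k\le\zeta'$. For integers $\lambda\ge1$,
\[
\PP\Bigl(\max_{\zeta\le v\le\zeta'}|T(\zeta,v)|>4b\lambda\Bigm|\F_\zeta\Bigr)
\le4^{-\lambda}b^{-2}\,\E\bigl((a_{\zeta'}-a_\zeta)^2\bigm|\F_\zeta\bigr).
\]
\end{lemma}

\begin{proof}
Put $\zeta_0=\zeta$, and let $\zeta_{i+1}$ be the first $v\le\zeta'$, if any, with $|T(\zeta_i,v)|>2b$. By Kolmogorov's inequality, the probability that $\zeta_{i+1}$ exists, given $\F_{\zeta_i}$, is at most
\[
(2b)^{-2}\,\E\bigl((a_{\zeta'}-a_{\zeta_i})^2\bigm|\F_{\zeta_i}\bigr)\le\tfrac14 .
\]
Each increment of $T$ is at most $2b$ in size. So the event in the Lemma forces $\zeta_\lambda$ to exist.
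\end{proof}

For a set $Y$ of positive integers put $\mu_k(Y):=\sum_{m\in Y}\mu_k(m)$. Starting from time $0$, record each time at which $\mu_k(Y)$ first differs by more than $\delta$ from its value at the previous recorded time. Let $\Sigma(Y,\delta)$ be the random set of these positive times. By orthogonality and \eqref{e.mass},
\begin{equation}\label{e.jumps}
\E\,\#\Sigma(Y,\delta)\le\delta^{-2}\,\E\,\mu_\infty(Y)^2\le2\delta^{-2}\|F\|_1 .
\end{equation}
If $(u,v]$ misses $\Sigma(Y,\delta)$, then $|\mu_v(Y)-\mu_u(Y)|\le2\delta$.

The first estimate applies to all indices, for as long as the mass of a layer stays nearly constant.

\begin{lemma}\label{l.A}
Outside a set of measure $\lesssim\|F\|_1$, we have
\[
|T^{n,m}(u,v)|\lesssim2^m\mu_u(m)+1
\]
for all $n$, $m$ and $u\le v$ such that $(u,v]$ misses $\Sigma(\{m\},2^{-m})$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e.energy}
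\sum_n\E\,(a^{n,m}_\infty)^2\lesssim4^me^{2^m}\|f_m\|_1 .
\end{equation}
By \eqref{e.top}, the terms with $|n|<\tau$ contribute at most $\E\,\mu_\infty(m)^2\le2^{m+1}\|f_m\|_1$. For the others we use Zygmund's inequality, in the following form. Consider an atom of $\F_k$ on which $\tau=k$. There the functions $W_n$, $n\in\Lambda_k$, are independent symmetric signs. Let $z$ and $z\theta_n$ be the averages of $f_m$ and $W_nf_m$ over the atom; we may assume that $0<z\le1$. Jensen's inequality for the density $f_m/z$ gives, with sums over $\Lambda_k$,
\[
\exp\Bigl(\sum\theta_n^2\Bigr)\le\E_k\Bigl[\frac{f_m}z\exp\Bigl(\sum\theta_nW_n\Bigr)\Bigr]
\le\frac{\|f_m\|_\infty}z\exp\Bigl(\frac12\sum\theta_n^2\Bigr).
\]
So $\sum(z\theta_n)^2\le2z^2(e^{2^m}+\log(1/z))\le2z(e^{2^m}+1)$. Integrating over the atoms proves \eqref{e.energy}.

Let $\zeta<\zeta'$ be consecutive elements of $\{0\}\cup\Sigma(\{m\},2^{-m})\cup\{\infty\}$. We need only consider $\zeta<|n|$, and then Lemma~\ref{l.JN} applies with $b=2(\mu_\zeta(m)+2^{-m})$. Take $\lambda=2^m$, and sum over the pairs $\zeta,\zeta'$ and over $n$. By orthogonality and \eqref{e.energy}, the exceptional events have total measure
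\[
\lesssim4^{-2^m}\cdot4^m\cdot4^me^{2^m}\|f_m\|_1\lesssim\|f_m\|_1 .
\]
Outside them, $|T^{n,m}(u,v)|\le8b\,2^m$ for $\zeta\le u\le v<\zeta'$. Also $b\le2\mu_u(m)+2^{2-m}$. It remains to sum the measures over $m$.
\end{proof}

The second estimate is much stronger, but applies to fewer indices. If $\sigma$ lies in a gap of $n$, let $u_n(\sigma)$ be the right end of that gap. The \emph{width at $\sigma$} of a set $\Gamma$ of such indices is
\[
\max_k\#\{n\in\Gamma:u_n(\sigma)\le k\le|n|\}.
\]

\begin{lemma}\label{l.B}
For each $m$, let $\Sigma_m$ be a random set of levels with $\E\,\#\Sigma_m\le32^m\|F\|_1$. For $\sigma\in\Sigma_m$, let $\Gamma_{m,\sigma}$ be a random set of indices, each with a gap containing $\sigma$. Suppose that $\Sigma_m\cap[0,\sigma]$ and $\Gamma_{m,\sigma}$ are $\F_\sigma$-measurable, and that the width of $\Gamma_{m,\sigma}$ at $\sigma$ is at most $N(\#(\Sigma_m\cap[0,\sigma]))^N$. Then, outside a set of measure at most $2\|F\|_1$,
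\[
|T^{n,m}(u_n(\sigma),v)|\le C_N\,m
\]
for all $m$, $\sigma\in\Sigma_m$, $n\in\Gamma_{m,\sigma}$ and $v\ge u_n(\sigma)$.
\end{lemma}

\begin{proof}
The set $\{\#\Sigma_m>64^m\}$ has measure at most $2^{-m}\|F\|_1$, and we remove it. Fix an atom of $\F_\sigma$ on which $\sigma\in\Sigma_m$ and $\#(\Sigma_m\cap[0,\sigma])\le64^m$. There $\Gamma=\Gamma_{m,\sigma}$ is a fixed set of width $w\le N64^{mN}$. Write $u_n=u_n(\sigma)$. Then
\[
\sum_{n\in\Gamma}\E_\sigma\bigl(a^{n,m}_\infty-a^{n,m}_{u_n}\bigr)^2
\le\E_\sigma\sum_{n\in\Gamma}\mathbf 1_{\{u_n<\tau\}}(a^{n,m}_\infty)^2\le4+4w .
\]
Indeed, the terms with $|n|<\tau$ contribute at most $4$ by \eqref{e.top}, and at most $w$ indices have $u_n<\tau\le|n|$. Apply Lemma~\ref{l.JN} with $b=2$. The conditional probability that some $|T^{n,m}(u_n,v)|$ exceeds $8\lambda$ is at most $4^{-\lambda}(w+1)$. This is at most $64^{-m}$ for some $\lambda=O_N(m)$. Summing over $\sigma$ and the atoms gives measure at most $64^{-m}\E\,\#\Sigma_m\le2^{-m}\|F\|_1$.
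\end{proof}

\section{Proof of the Weak-Type Estimates (\ref{e.weak1}) and (\ref{e.weak2})}\label{s.weak}

Let $\Phi(t)$ be $t\ell_2(t)$ or $t\ell_2(t)\alpha(t)^{s-1}$, respectively. A lacunary sequence is a finite union of sequences on which $n\mapsto|n|$ is injective, and upper bounds for rank and interlacing pass to subsets. So we may work in the setting of \S\ref{s.mart}, provided the constants are uniform over finite subsets. Since $\Phi(2t)\lesssim\Phi(t)$, it suffices to prove $\PP(S^*f>C)\lesssim\int\Phi(f)$ for some constant $C$.

The $L^2$ bound of Billard and Sj\"olin \cite{B,S} gives $\PP(S^*f_0>1)\lesssim\|f_0\|_2^2\lesssim\|f\|_1$. We will choose $\psi$ so that $F\lesssim\Phi(f)$. The case $\|F\|_1>1$ is then trivial. It remains to show that
\begin{equation}\label{e.goal}
\sup_{n\in\Lambda}\sum_{m\ge1}|S_nf_m|\lesssim1
\end{equation}
at the points of $\{\tau=\infty\}$ outside the exceptional sets of Lemmas~\ref{l.A} and~\ref{l.B}. Convergence follows from the weak-type estimates in the usual way: it holds for $f\mathbf 1_{\{|f|\le R\}}$, and $\int_{\{|f|>R\}}\Phi(|f|/\lambda)\to0$ as $R\to\infty$.

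\subsection{Finite depth}
Take $\psi=1$ and $\Sigma_m=\Sigma(\{m\},2^{-m})$. Discard gaps according to Proposition~\ref{p.prune}. Let $\Gamma_{m,\sigma}$ consist of the indices with a retained gap containing $\sigma$. Its width is at most $K$, so by \eqref{e.jumps} Lemma~\ref{l.B} applies.

The discarded gaps of $n$ cut $[c_-,c_+]$ into at most $K+1$ stretches $[u,v]$, which do not depend on $m$. In one such stretch, let $(c,c']$ be the first gap that meets $\Sigma_m$. Use Lemma~\ref{l.A} for $T^{n,m}(u,c)$, the bound $4$ for $T^{n,m}(c,c')$, and Lemma~\ref{l.B} for $T^{n,m}(c',v)$. If there is no such gap, Lemma~\ref{l.A} covers the whole stretch. Each discarded gap also contributes at most $4$. By \eqref{e.ST},
\[
|S_nf_m|\lesssim m2^{-m}+\sum_u\mu_u(m),
\]
where $u$ runs over the left ends of the stretches. Summing over $m$ and using \eqref{e.mass} proves \eqref{e.goal}, and hence \eqref{e.weak1}.

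\subsection{Finite interlacing number}
Let $1\le s=s(\Lambda)<\infty$; note that $d(\Lambda)\ge1$ implies $s\ge1$. Fix $q$ such that, for every $k$, no $q$ indices in $\Lambda_k$ all have changes in each of $s+1$ disjoint intervals in $[0,k]$.

We organize the layers into trees. A \emph{block of height $h$} is a set of integers $[p,A_h(p))$. If $h=0$ it is a singleton. If $h\ge1$ it is the union of $p$ consecutive blocks of height $h-1$, its \emph{children}. Partition the positive integers into consecutive blocks $X_0,X_1,\dots$, where $X_i$ has height $2^i$. We use only these blocks and their descendants. Since $A_h(p)\ge2p$ for $h\ge1$, we have $\min X_i\ge2^i$. Hence $\min X_{i+1}\ge A_{2^i}(2^i)$, and $\alpha(m)\ge2^{i-1}$ on $X_i$. Therefore the choice
\[
\psi(m):=2^{i(s-1)},\qquad m\in X_i,
\]
gives $F\lesssim\Phi(f)$.

For a block $X$ of positive height, let $\Sigma_X$ be the union of the sets $\Sigma(Y,2^{-\min X})$ over the children $Y$ of $X$. Let $\Sigma_m$ be the union of $\Sigma(\{m\},2^{-m})$ and all $\Sigma_X$ with $m\in X$. There are at most $m$ such blocks $X$, each with at most $m$ children. So \eqref{e.jumps} gives
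\[
\E\,\#\Sigma_m\le2(1+m^2)4^m\|F\|_1\le32^m\|F\|_1 .
\]
Let $\Gamma_{m,\sigma}$ consist of the indices that have a gap containing $\sigma$ and at least $s-1$ earlier gaps meeting $\Sigma_m$. Suppose that $\sigma_1<\dots<\sigma_s=\sigma$ lie in different gaps of $n$, and that $u_n(\sigma)\le k\le|n|$. Then $n$ has a change in each of
\[
[0,\sigma_1),\quad[\sigma_1,\sigma_2),\quad\dots,\quad[\sigma_s,k].
\]
For given $\sigma_1,\dots,\sigma_s,k$ there are fewer than $q$ such indices. So the width of $\Gamma_{m,\sigma}$ is at most $q(\#(\Sigma_m\cap[0,\sigma]))^{s-1}$, and Lemma~\ref{l.B} applies.

Fix a point and an index $n$. Let $I$ be a set of consecutive changes of $n$. The gaps meeting $\Sigma_m$ cut $I$ into \emph{$m$-runs}, and those meeting $\Sigma_X$ cut it into \emph{$X$-runs}. Put
\[
V(X,I,j):=\sum_{m\in X}\ \sum_{J}\ \max_{u\in J}\mu_u(m),
\]
where $J$ ranges over the first $j$ of the $m$-runs of $I$. Let $I_n$ be the set of all changes of $n$. Use Lemma~\ref{l.A} on the first $s$ of its $m$-runs, the bound $4$ on the gaps that follow them, and Lemma~\ref{l.B} on everything after that. We get
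\begin{equation}\label{e.V}
\sum_{m\ge1}|S_nf_m|\lesssim1+\sum_iV(X_i,I_n,s).
\end{equation}

Let $e(X)$ be the sum of $2p2^{-p}$ over the blocks of positive height in the tree rooted at $X$, where $p$ is the least element of the block. We claim that, for $X$ of height $h$,
\begin{equation}\label{e.claim}
V(X,I,j)\le\binom{h+j}{j-1}\Bigl(\max_{u\in I}\mu_u(X)+e(X)\Bigr).
\end{equation}
This is clear for $h=0$. Let $h\ge1$ and $p=\min X$, and let $J_1,J_2,\dots$ be the $X$-runs of $I$. For $m\in X$, an $m$-run that is among the first $j$ in $I$ and lies in $J_l$ is among the first $j-l+1$ in $J_l$. By the definition of $\Sigma_X$,
\[
\sum_{Y\text{ child of }X}\ \max_{u\in J_l}\mu_u(Y)\le\mu_{\min J_l}(X)+2p2^{-p}.
\]
Applying the inductive hypothesis to each $V(Y,J_l,j-l+1)$ gives
\begin{equation}\label{e.step}
V(X,I,j)\le\sum_{l=1}^j\binom{h+j-l}{j-l}\bigl(\mu_{\min J_l}(X)+e(X)\bigr),
\end{equation}
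where terms with no corresponding run are omitted. The coefficients add up to $\binom{h+j}{j-1}$, which proves \eqref{e.claim}.

Now use \eqref{e.step} with $X=X_i$, $h=2^i$, $I=I_n$ and $j=s$. Separating the term $l=1$,
\[
V(X_i,I_n,s)\lesssim h^{s-1}\mu_{c_-}(X_i)+h^{s-2}\sup_k\mu_k(X_i)+h^{s-1}e(X_i).
\]
By \eqref{e.mass}, the first terms add up over $i$ to at most $2$, and the second term is at most $2^{1-i}$. The third terms are summable because $e(X_i)\le h\sum_{p\ge h}2p2^{-p}$. With \eqref{e.V}, this proves \eqref{e.goal}, and hence \eqref{e.weak2}.

\section{Proof of the Divergence Results}\label{s.div}

\begin{proposition}\label{p.div}
The function $t\ell_2(t)$ is necessary if $d(\Lambda)\ge1$. The function $t\ell_2(t)\alpha(t)$ is necessary if $d(\Lambda)=\infty$. The function $t\ell_2(t)\ell_4(t)$ is necessary if $s(\Lambda)=\infty$.
\end{proposition}

Since $t\ell_2(t)$ is an Orlicz function, this Proposition and \eqref{e.weak1} prove Theorem~\ref{t.K}. They also show that $s=\infty$ implies $d=\infty$, so the cases of Theorem~\ref{t.main} are exclusive. That Theorem then follows, apart from the examples, which are given in \S\ref{s.final}.

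Let $\Phi$ be one of the three functions. It suffices to find $g_i\ge0$ and $c>0$ with
\begin{equation}\label{e.test}
\sup_i\int\Phi(g_i)<\infty,\qquad\|g_i\|_1\to0,\qquad\PP(S^*g_i\ge c)\ge c .
\end{equation}
Indeed, an Orlicz function $\phi=o(\Phi)$ satisfies $\phi(t)\le\eta\Phi(t)+C_\eta t$ for every $\eta>0$. As $\Phi$ is doubling, $g_i\to0$ in $\phi(L)$. If $S^*f$ were finite a.e.\ for all $f\in\phi(L)$, Banach's continuity principle would give $S^*g_i\to0$ in measure, contrary to \eqref{e.test}.

\subsection{Schemes and Riesz products}
Put $\beta_m:=4^{2^m}$. Then $\beta_{m+1}=\beta_m^2$ and $\prod_{m'<m}\beta_{m'}\le\beta_m$. Fix a level $k$ and a finite set $\Gamma\subset\Lambda_{k+1}$ whose indices have different values of $|n|$.

A \emph{scheme} has a finite set of \emph{layers} $m\ge1$, carrying masses $\mu(m)\ge0$ with sum $1$. It reads some of the signs $r_0(x),\dots,r_{k-1}(x)$, in increasing order of level and each at most once. Its decisions depend only on the signs already read. At the start every index in $\Gamma$ is \emph{live} and has \emph{credit} $0$. The scheme performs steps of two kinds, one after another.
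\begin{itemize}
\item A \emph{transfer} reads some signs, and uses them to replace the vector of masses by a random one with sum $1$ and the same conditional expectation.
\item A \emph{trial} of layer $m$ on a live index $n$ reads $2^{m+1}$ signs, at levels where the digits of $n$ are $1,0,1,0,\dots,1,0$. It succeeds if all the signs are $+1$, which has probability $1/\beta_m$. Success adds the current $\mu(m)$ to the credit of $n$. After a failure $n$ is no longer live.
\end{itemize}
Layer $m$ may make at most $\beta_m^6$ trials. The digits of $n$ at consecutive changes alternate, so any $2^{m+1}+1$ consecutive changes provide the levels for a trial.

\begin{lemma}\label{l.riesz}
Suppose that a scheme with layers in $[M_0,M]$ ends, with probability at least $1/2$, with a live index of credit at least $\rho$. Then there is a $g\ge0$ with
\[
\int g\,\ell_2(g)\lesssim1,\quad\|g\|_1\le2^{-M_0},\quad\ell_2(\|g\|_\infty)\lesssim2^M,\quad\PP(S^*g\ge\rho/2)\ge1/4 .
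\]
\end{lemma}

\begin{proof}
For $l\le k$, let $\mu_l(m)$ be the conditional expectation of the final mass of $m$ given $\F_l$. Define martingales $\theta^{n,m}_l$ that start at $0$ and move only during trials of $m$ on $n$. At a level $l$ of such a trial the increment is $r_l/2$ if $\varepsilon_l(n)=1$, and $-r_l/2$ if $\varepsilon_l(n)=0$. The martingale is frozen after the first negative sign. Thus $|\theta^{n,m}_l|\le1$, and a successful trial returns it to $0$. The product $\mu_l(m)\theta^{n,m}_l$ is a martingale, because at each level at most one factor, known in advance, can move. Put
\[
g_m:=2^{-m}\mu_k(m)(1+r_k)\prod_{n\in\Gamma}\bigl(1+\theta_k^{n,m}W_n\bigr),\qquad g:=\sum_mg_m .
\]
Given $\F_{k+1}$, the $W_n$ with $n\in\Gamma$ are independent symmetric signs. Hence
\[
\|g_m\|_1=2^{-m}\mu_0(m),\qquad\E_l(W_ng_m)=2^{-m}\mu_l(m)\theta^{n,m}_l\quad(l\le k,\ n\in\Gamma).
\]
At each point at most $\beta_m^6$ factors of the product differ from $1$. So $G_m:=\sum_{m'\le m}g_{m'}$ satisfies $\ell_2(G_m)\lesssim2^m$. By the mean value theorem,
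\[
G_m\ell_2(G_m)-G_{m-1}\ell_2(G_{m-1})\lesssim2^mg_m .
\]
The first three bounds follow.

Suppose that $r_k(x)=-1$ and that $n$ is live at the end. Then $g$ vanishes on the atom of $\F_{k+1}$ containing $x$, and $\theta_k^{n,m}(x)=0$ for all $m$. So the terms of \eqref{e.paley} at levels $k$ and above vanish at $x$. Transfers contribute nothing, since $\theta^{n,m}=0$ while they take place. A successful trial of $m$ on $n$ contributes $2^{-m}\mu(m)\cdot2^m/2$. Thus $|S_ng(x)|$ is half the credit of $n$. The outcome of the scheme is independent of $r_k$, and the last bound follows.
\end{proof}

Positive depth provides room for schemes as follows. A \emph{$b$-nest of height $h\ge1$} in an interval $I$ consists of $b$ indices, each with $b$ disjoint arcs in $I$, the arcs of each index preceding those of the next. If $h>1$, it also includes a $b$-nest of height $h-1$ in each of these arcs.

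\begin{lemma}\label{l.nest}
If $d(\Lambda)\ge h$, then for every $b$ some interval $(0,k]$ contains a $b$-nest of height $h$ in which all the values $|n|$ are different and exceed $k$.
\end{lemma}

\begin{proof}
Let $B$ be the total number of indices in such a nest. Let $\kappa$ bound the number of $n\in\Lambda$ with a given $|n|$. Take $q=\kappa(B+1)+b^2+1$, and $k$ such that $(0,k]$ has $(q,k)$-rank at least $h$. We build the nest from the outside in. In an interval of rank at least $i+1$, choose $b$ of the $q$ indices of Definition~\ref{d.depth} whose values $|n|$ differ from each other, from $k$, and from all values used so far. Each has $b^2$ disjoint arcs of rank at least $i$. Take the index whose $b$-th arc ends first, and give it its first $b$ arcs. Delete the first $b$ arcs of each of the other indices, and repeat.
\end{proof}

\subsection{Positive depth}
Use a single layer $m$, and try it on each index of a $\beta_m$-nest of height $1$ in turn. Some trial succeeds with probability at least $1/2$. Lemma~\ref{l.riesz} applies with $\rho=1$, and letting $m\to\infty$ gives \eqref{e.test} for $\Phi(t)=t\ell_2(t)$.

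\subsection{Infinite depth}
Consider a scheme that keeps its indices on a stack. It may push an unused index, pop the top index, make a trial on the top index, or make a transfer.

If $d(\Lambda)=\infty$, every such scheme with a bounded number $B$ of operations can be carried out in $\Lambda$. Choose $L$ greater than the number of signs read in any step. Take a $BL$-nest of height $B+1$ from Lemma~\ref{l.nest}, and put its first index permanently at the bottom of the stack. A trial or transfer uses up the next $L$ arcs of the top index; if their convex hull is $(c,c']$, it reads levels in $[c,c')$. A push uses up the next arc of the top index, and pushes the first index of the nest inside that arc. Until that index is popped, all activity stays between the ends of this arc. So the levels are read in increasing order, as required.

\smallskip
\emph{The layers.} Let $h$ be a large power of $2$. A \emph{group of height $0$} is a single layer. A group of height $i+1$ with least element $p$ is a union of $h^{P}$ consecutive groups of height $i$, its \emph{children}, where $P=\beta_p^4$. Label the children, in increasing order, by the words of length $P$ in the letters $1,\dots,h$, ordered lexicographically. Our layers form the group $X_*$ of height $h$ with least element $h$. Initially $X_*$ has mass $1$, and each group divides its mass equally among its children.

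We have
\begin{equation}\label{e.size}
\max X_*\le A_{2h+3}(h).
\end{equation}
To see this, we check that a group of height $i$ with least element $p\ge h$ lies below $A_{2i+3}(p)$. This is clear for $i=0$. For large $h$ the number of children is at most $A_3(p)$. So if the assertion holds for height $i$, a group of height $i+1$ lies below $A_{2i+4}(A_3(p))\le A_{2i+5}(p)$.

\smallskip
\emph{The procedure.} A \emph{source} is a procedure that, at each call, leaves a new live index on top of the stack, called its \emph{output}. It does not touch the entries present before the call, but it may leave waste entries under the output. A single push is a source. Given a group $X$ and a source $\src$ that uses only layers above $X$, we define a new source $\Run(X,\src)$. We refer to a call of it as a call of $X$.

If $X=\{m\}$, call $\src$ and try $m$ on its output. Repeat until a trial succeeds.

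If $X$ has positive height, a call of $X$ consists of \emph{rounds}. Rounds are numbered consecutively over all calls of $X$. Before round $t$, the first $t-1$ letters of a word have been drawn, and the mass of $X$ is divided equally among the children whose labels begin with these letters. Let $Z$ be the union of those among them whose $t$-th letter is $1$, and let $Y_1<\dots<Y_l$ be the others. Put $B_Z:=\prod_{m\in Z}\beta_m$. The round has three steps.
\begin{enumerate}
\item Call the source $\Run(Y_1,\Run(Y_2,\dots\Run(Y_l,\src)\dots))$ exactly $B_Z$ times. Its outputs are the \emph{candidates}.
\item Draw the $t$-th letter uniformly at random. Multiply by $h$ the masses of all layers in the children that match it, and set the other masses in $X$ to zero. This is a transfer, and it preserves $\mu(X)$.
\item If the letter is $1$, pop down to each candidate in turn. Try the layers of $Z$ on it in decreasing order, stopping at the first failure. The first candidate to pass all these trials is the output, and the call ends.
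\end{enumerate}
If the letter is not $1$, or no candidate passes, a new round begins.

The scheme is one call of $X_*$, with a single push as its source. We abort if a group with least element $p$ asks for more than $\beta_p^4$ rounds, or a layer $m$ asks for more than $\beta_m^6$ trials. The number of operations is therefore bounded.

\smallskip
\emph{The credit.} The mass $\mu(X)$ is constant during a call of $X$. If $X$ has height $i$, its output gains credit $\rho_i\mu(X)$ from the layers of $X$, where
\[
\rho_0=1,\qquad\rho_{i+1}=(1-1/h)\rho_i+1 .
\]
The two terms come from steps (1) and (3): first the groups $Y_j$ hold the fraction $1-1/h$ of the mass of $X$, and then $Z$ holds all of it. So unless we abort, the final output has credit $\rho_h=h\bigl(1-(1-1/h)^{h+1}\bigr)\ge h/2$.

\smallskip
\emph{The probability of aborting.} The bounds below hold conditionally on the past, and aborting only decreases the counts. A round is followed by another round of the same call with probability at most $1-1/(2h)$. So a call has at most $2h$ rounds on average.

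For a set $Y$ of layers put $c(Y):=\prod_{m\in Y}\beta_m^2$. We claim that a call of $X$ calls its source at most $c(X)$ times on average, and calls a child $Y$ at most $c(\{m\in X:m<\min Y\})$ times on average. This is clear for height $0$. By induction, one round calls $Y_j$ at most $B_Z\,c(Y_1)\cdots c(Y_{j-1})$ times on average, and calls the source at most $B_Z\,c(Y_1)\cdots c(Y_l)$ times. Since $B_Z\le c(Z)/(2h)$ and $Z<Y_1$, the claim follows.

Multiplying down the tree, a group with least element $p$ is called at most $\prod_{m<p}\beta_m^2\le\beta_p^2$ times on average. So it asks for at most $2h\beta_p^2\le\beta_p^3$ rounds on average.

A layer $m$ makes its trials directly for one of the $h+1$ groups containing it. Each such trial leads to the end of the call of that group, with no further trial of $m$, with probability at least $\prod_{m'\le m}\beta_{m'}^{-1}\ge\beta_m^{-2}$. So $m$ asks for at most $(h+1)\beta_m^4\le\beta_m^5$ trials on average.

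At most $h$ groups of positive height have a given least element. By Markov's inequality we abort with probability at most $(h+1)\sum_{m\ge h}\beta_m^{-1}<1/2$.

\smallskip
Let $g$ be given by Lemma~\ref{l.riesz}. By \eqref{e.size}, $\alpha(\|g\|_\infty)\lesssim h$. Hence the functions $g/h$ satisfy \eqref{e.test} for $\Phi(t)=t\ell_2(t)\alpha(t)$, as $h\to\infty$.

\subsection{Infinite interlacing number}
If $s(\Lambda)=\infty$, no stack is needed. By lacunarity we can find any number of indices with different values $|n|>k$, and any number of disjoint intervals in $[0,k)$, each containing a change of each index. Each step of a scheme uses up a bounded number of these intervals, and any live index can be tried at any step.

For large $h$, take the layers $h<m\le h+2^h$, with equal masses, and play $h$ rounds. When $i$ rounds remain, the mass is uniform on a set $J$ of $2^i$ consecutive layers. We also hold a pool of at least $(i+1)\beta_{\max J}^3$ live indices of equal credit.

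To play a round, remove $\beta_{\max J}^3$ indices from the pool. For $m$ in the upper half of $J$, in decreasing order, try $m$ on $\beta_m^3$ of the removed indices that have passed all earlier trials of the round. Abort unless at least $h\beta_{m-1}^3=h\beta_m^{3/2}$ of them succeed. The number of successes is binomial with mean $\beta_m^2$, so by Chebyshev's inequality this abort has probability at most $4\beta_m^{-2}$.

Then transfer all the mass to the lower or the upper half of $J$, with equal probability. In the first case the new pool consists of the indices that passed every trial; their credit has grown by $1/2$. In the second case it consists of the indices that were not removed. In both cases the pool is large enough for the next round.

Layer $m$ makes at most $h\beta_m^3$ trials. As $h\to\infty$, with probability tending to $1$ we do not abort and the final credit is at least $h/8$. The function $g$ of Lemma~\ref{l.riesz} has $\ell_2(\|g\|_\infty)\lesssim2^{h+2^h}$, and so $\ell_4(\|g\|_\infty)\lesssim h$. Thus the functions $g/h$ satisfy \eqref{e.test} for $\Phi(t)=t\ell_2(t)\ell_4(t)$. Proposition~\ref{p.div} is proved.

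\section{Concluding Remarks}\label{s.final}

We show that all four cases of Theorem~\ref{t.main} occur. The powers of $2$ have no arcs, and are in case (1). The powers of $3$ are in case (4). Indeed, every residue modulo $2^k$ that is congruent to $1$ modulo $8$ is attained by infinitely many powers of $3$, and such residues can have arbitrarily many changes. In particular, Conjecture~\ref{j.K} fails for $n_j=3^j$.

For the other two cases, let $\mathcal C_{q,1}$ be a family of $q$ sets of $2q+1$ levels each, lying one after another. Obtain $\mathcal C_{q,h+1}$ by spreading out $\mathcal C_{q,1}$ and inserting a copy of $\mathcal C_{q,h}$ strictly between any two consecutive elements of each set. If such a family lies in $[0,k]$, associate with its $i$-th set the integer $n$ that has exactly this set of changes and has $|n|=k+2i$. This integer exists because the set has odd cardinality. A sequence of families, each placed above all the levels used before, yields a lacunary sequence.

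The families $\mathcal C_{q,1}$, $q=2,3,\dots$, yield depth $1$, since no arc contains an arc of another index. The families $\mathcal C_{q,q}$ yield infinite depth. In that sequence the sets of changes are disjoint, and no two of them alternate in the pattern $abab$. So no two indices both have changes in each of three disjoint intervals, and $s\le2$. By the bounds of case (3) we cannot have $s=1$. Thus $s=2$, and the optimal condition for this sequence is
\[
\int|f|\,\ell_2(|f|)\,\alpha(|f|)\,dx<\infty .
\]

The configurations that define $s(\Lambda)$ are the \emph{formations} of the theory of Davenport-Schinzel sequences, see Klazar \cite{Kl} and Nivasch \cite{N}. The inverse Ackermann function entered that theory with the work of Hart and Sharir \cite{HS}, which suggested the recursions in \S\ref{s.weak} and \S\ref{s.div}.

We do not know whether $t\ell_2(t)\alpha(t)$ is sufficient for every lacunary sequence with $s(\Lambda)<\infty$. If it is, there are exactly four optimal conditions.

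\end{document}
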